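# Simplified broken Lefschetz fibrations from Heegaard splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baykur and Morgan proved that every generic map from a closed connected nonorientable 4-manifold to $S^2$ is homotopic to a simplified broken Lefschetz fibration. We give a short proof using handle decompositions and classical facts about compression bodies. It covers orientable manifolds as well.

## 1. Introduction

All manifolds are smooth. A *broken Lefschetz fibration* on a closed 4-manifold $X$ is a smooth surjection $f\colon X\to S^2$ whose critical points are of two kinds:

- Lefschetz points, modelled on $(z_1,z_2)\mapsto z_1z_2$;
- indefinite folds, modelled on $(t,x)\mapsto(t,x_1^2+x_2^2-x_3^2)$.

It is *simplified* (an SBLF) if $f$ is injective on its critical set, the fold set and all fibres are connected, and the Lefschetz values lie on the higher genus side of the fold image [ADK, Ba2].

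**Theorem.** *Let $X$ be a closed connected 4-manifold, orientable or not. Every continuous map $X\to S^2$ is homotopic to an SBLF whose Lefschetz vanishing cycles are all nonseparating. If $X$ is oriented, the Lefschetz charts can be chosen orientation preserving.*

This contains the main theorem of Baykur and Morgan [BM, Theorem 1].

**Previous proofs.** For oriented $X$, broken fibrations with embedded fold image were built from handle decompositions in [GK1, AK, Le]. Those constructions rely on theorems of Eliashberg and Giroux in contact topology, and so need an orientation. Singularity-theoretic approaches were developed in [Ba1, Wi, GK2].

Baykur and Saeki [BS] gave an algorithm that simplifies a given indefinite fibration using ten kinds of moves: flip, unsink, cusp merge, push, criss-cross braiding, and five Reidemeister-type moves. The proof in [BM] first eliminates definite folds by [Sa1]. It then applies Theorems 4.1 and 4.3 and Proposition 4.4 of [BS], observing that they need no orientation. Saeki [Sa2] extends this method to other dimensions. I know of no other method for nonorientable $X$.

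**What is new.** The contribution is the proof. It uses none of the results above, no moves on singular images, and no contact topology. The fibration is built directly, and Pontryagin's theorem supplies the homotopy. There are three steps, all based on one stabilization lemma.

1. The Reidemeister–Singer theorem gives a decomposition of $X$ into $F\times D^2$, the mapping torus of a compression body, and a Lefschetz fibration over a disc.
2. Each stabilization lets us change the monodromy by an annulus twist. We use this to arrange that the monodromy moves each 1-handle just once.
3. We can then replace the compression body by one with a single handle. This gives an SBLF.

Step 1 is modelled on the matching arguments of [EF, GK3]. Step 2 is the main new idea. Step 3 is a three-dimensional counterpart of flip-and-slip [Ba1], and its tunnel comes from amalgamation of Heegaard splittings [Sc].

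## 2. Classical input

A *compression body* is a 3-manifold
$$C=F\times[0,1]\cup h_1\cup\dots\cup h_n .$$
Here $F$ is a closed connected surface with $\chi(F)<0$, and the 1-handles $h_i=D^1\times D^2$ are attached to $F\times1$ along their *feet*. Nothing is assumed orientable. The *inner* boundary is $F=F\times 0$, and the *outer* boundary is denoted $\partial_+C$. Diffeomorphisms and isotopies of $C$ are the identity near $F$.

For any such presentation of $C$, the cocores of the handles form a *disc system*. Their cores, extended vertically down to $F$, form a *spine* $(a_1,\dots,a_n)$.

A properly embedded arc is *trivial* if it is parallel to an arc in $\partial_+C$. Any two trivial arcs are isotopic. A *Heegaard splitting* is a decomposition into two compression bodies along their outer boundaries. It is *stabilized* by transferring a neighbourhood of a trivial arc from one side to the other.

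**(A)** *Two Heegaard splittings of a compact 3-manifold, with the same inner boundaries, have isotopic stabilizations.*

This is the Reidemeister–Singer theorem. The proof in [La, §2], written for closed manifolds, uses no orientation and applies unchanged relative to the boundary.

**(B)** *Any two ordered disc systems of $C$ are related by isotopies and disc slides. A disc slide replaces one disc by its band sum with another.*

See [Bo, Appendix B]; the usual outermost-arc proof uses no orientation. Slides also realize reorderings. If $D_3$ is a band sum of $D_1$ and $D_2$, then $(D_1,D_2)$, $(D_3,D_2)$, $(D_3,D_1)$, $(D_2,D_1)$ is a sequence of slides.

**(C)** *A diffeomorphism of $F\times[0,1]$ fixing $F\times0$ is isotopic to the identity relative to $F\times 0$.*

See [Wa, Lemma 3.5]. For nonorientable $F$ it follows from the theorem that homotopy implies isotopy in sufficiently large $P^2$-irreducible manifolds [Ha].

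**(D)** *Two smooth maps $X\to S^2$ with framed cobordant regular fibres are homotopic* [Mi, §7].

## 3. Books and stabilization

A *cobordism* from $C$ to $C'$ is a compact 4-manifold $U$ with $\partial U=C\cup C'$ and $C\cap C'=\partial C=\partial C'$. The trace of a surgery is such a cobordism once its side $\partial C\times I$ is collapsed to $\partial C$. We collapse or expand sides freely. All surgeries are integral.

Let $K$ be a framed knot in a compression body $C$, joined by an embedded annulus $R$ to a curve $c\subset\Sigma=\partial_+C$. If the framing differs by $\pm1$ from the framing given by $R$, we call the trace of surgery on $K$ *elementary*. Choose a collar of $\Sigma$ in which $R$ is vertical. The following standard facts are local near $R$, so they need no global orientation.

- A full twist along $R$ gives a diffeomorphism $t_R$ from $C$ to the surgered manifold, equal to the identity away from $R$ [Li].
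- Outside the collar, the trace is a product. Over the collar, it is a Lefschetz fibration over a square with one critical point and vanishing cycle $c$. Its left and right sides are the collar and its image under $t_R$. The two signs give the two chiralities [Ka; GS, §8.2].

The reverse of an elementary cobordism is elementary. A *Lefschetz cobordism* is a composite of zero or more elementary ones.

A knot is a *core* if it is $S^1\times0$ in a boundary sum $C=C_0\natural(S^1\times D^2)$. Equivalently, it is parallel to a two-sided curve $c\subset\Sigma$ that crosses some properly embedded disc exactly once. Twisting $c$ along that disc changes the surface framing arbitrarily. Hence:

> $(*)$ Every surgery on a core is elementary, with whichever sign we like and with nonseparating vanishing cycle. Its reverse is also a core surgery.

A *book* on $X$ is a description of $X$ as a Lefschetz cobordism from $C$ to $C$ with its two ends identified. For example, a union of two Lefschetz cobordisms from $C$ to $C'$ is a book. We call $C$ the *page*. The composite $\varphi\colon C\to C$ of the maps $t_R$ is the *monodromy*.

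Expand $F$ and $\Sigma$ to $F\times D^2$ and $\Sigma\times D^2$. Since collars are unique up to isotopy, the fibrations over the squares fit together around $\Sigma\times D^2$. We obtain
$$X=(F\times D^2)\cup C_\varphi\cup Y. \tag{1}$$
Here $C_\varphi$ is the mapping torus, $Y\to D^2$ is a Lefschetz fibration with fibre $\Sigma$ and distinct critical values, and the boundary fibrations match.

Map $F\times D^2$ and $Y$ to the polar caps of $S^2$. Map $C_\varphi$ to the annulus between them by $(\theta,\rho)$. Here $\theta$ is the bundle projection, and $\rho\colon C_\varphi\to[0,1]$ has the inner and outer boundaries as its regular levels $0$ and $1$.

The resulting *associated map* has both $F$ and the fibres of $\partial Y$ as regular fibres. Its homotopy class is the *class of the book*. By (D), either of these framed surfaces determines the class.

**Lemma 1 (stabilization).** *Let $U=U'\cup U''$ be a cobordism from $C_0$ through $C_1$ to $C_2$, where the $C_i$ are compression bodies and $U''$ is a sequence of surgeries. Let $\tau\subset C_1$ be a trivial arc missing the surgery knots, so that its tubular neighbourhood $z$ also lies in $C_2$. Regarded as a cobordism from $C_0\cup z$ to $C_2\setminus z$, the manifold $U$ is the composite of:*

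1. *$U'\cup(z\times I)$, from $C_0\cup z$ to $C_1\cup z$, with $z$ attached as an external 1-handle;*
2. *a core surgery along the double of $\tau$, from $C_1\cup z$ to $C_1\setminus z$;*
3. *the surgeries of $U''$, performed in the complement of $z$.*

*Proof.* The first piece is $U'$ together with a collar of $z\subset C_2$. What remains is $U''$, with incoming boundary $C_1\cup z$.

In $U''$, the region swept out by $z$ is a thickened disc $(\tau\times I)\times D^2$. It meets the incoming boundary in the two copies of $z$, so it is a 2-handle attached along the double of $\tau$. Since $\tau$ is trivial, this knot is parallel to a boundary curve running once over the external handle. Thus it is a core. The complement of the 2-handle is the third piece. ∎

Taking $U''$ to be a collar shows that *a Lefschetz cobordism stays Lefschetz when the splitting of its boundary is stabilized.*

## 4. Step 1: finding a book

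**Proposition 2.** *Every class in $[X,S^2]$ is the class of a book. If $X$ is nonorientable, we can take $F$ nonorientable.*

*Proof.* Let $F$ be a framed regular fibre of a map in the class. Adding a small unknotted sphere is a framed cobordism. So is tubing along an arc whose ends leave $F$ along the first framing vector: extend the second vector normally along the arc, and thicken the arc in the two remaining normal directions.

We may therefore assume that $F$ is connected with $\chi(F)<0$. If $X$ is nonorientable, we may also assume that $F$ contains an orientation-reversing loop of $X$. Then $F$ is nonorientable, since its normal bundle is trivial.

Cut the neighbourhood $F\times D^2$ along a diameter into $F\times D_-$ and $F\times D_+$. Its exterior is a connected cobordism between two copies of $F\times I$, so it can be built with handles of indices 1, 2 and 3. Let $U_1$ be $F\times D_-$ with the 1- and 2-handles, and let $U_2$ be $F\times D_+$ with the 3-handles. Turning the latter upside down, each $U_i$ is $F\times(\text{disc})$ with 1- and 2-handles attached away from $F\subset\partial U_i$.

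We claim that each $U_i$ is a Lefschetz cobordism for some splitting of its boundary with inner surface $F$. With its 1-handles alone it is a product $C\times I$. Isotope the attaching link of the 2-handles off the two spines and project it to the outer surface. It then lies on that surface except for short overpasses, and we arrange that every component has one.

Stabilize along the overpasses. The link now lies on the outer surface, running over the new tubes. Twisting it around these tubes makes each surface framing differ from the attaching framing by one. The 2-handles are then elementary, which proves the claim.

Apply (A) to $\partial U_1=\partial U_2$ cut along $F$. After stabilization and isotopy the two splittings agree, and both cobordisms are still Lefschetz. Their union is a book with the given framed inner surface $F$. ∎

## 5. Step 2: moving each handle once

Let $J$ be a set of handles of $C$, and let $C_J$ be $C$ with these handles removed. A *$J$-drag* is a diffeomorphism of $C$ that preserves each handle in $J$ and whose restriction to $C_J$ is isotopic to the identity. The $J$-drags form a group.

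The isotopy gives a *motion* of the feet of these handles in $\partial_+C_J$. By isotopy extension, a drag is determined up to isotopy by its restriction to the handles in $J$ and the homotopy class of its motion. It can be supported near these handles and the paths of their feet. By general position, the paths can avoid any given disjoint discs away from the feet.

Let $p$ be a foot of $h_i$. Let $s\subset\partial_+C$ be a two-sided simple closed curve missing $h_i$, and let $w$ be an arc joining $s$ to $p$. A neighbourhood of $s\cup w\cup p$ in $\partial_+C_{\{h_i\}}$ is an annulus. Pushing its interior into $C$ gives a properly embedded annulus $A(s,w)$. A twist along it is a drag of $h_i$ that carries $p$ once around $s$.

We call this twist a *slide* if $s$ runs once over one other handle and $s\cup w$ otherwise lies in $F\times1$.

**Lemma 3.** *If $C$ is orientable or $F$ is nonorientable, every diffeomorphism of $C$ is isotopic to a product of slides and drags of the set of all handles. For any $C$ with one handle, every diffeomorphism is isotopic to a drag acting orthogonally on the handle.*

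*Proof.* Let $D_i$ be the cocore of $h_i$. Consider a disc slide of $D_j$ over $D_i$ along an arc $w\subset F\times1$ from a foot $p$ of $h_i$ to a foot $q$ of $h_j$. Choose $s$ running once over $h_j$ and returning through $F\times1$ without crossing $w$, and move the end of $w$ onto $s$ next to $q$.

We can take $s$ two-sided. This is automatic if $C$ is orientable; otherwise pass through a crosscap of $F$ if necessary. Dragging $p$ around $s$, in the direction that crosses $h_j$ last, realizes the disc slide.

By (B) and induction, products of slides act transitively on isotopy classes of ordered disc systems. With one handle there is only one class. A diffeomorphism preserving each $D_i$ can be isotoped to act on each handle by an element of $O(1)\times O(2)$. It is then a drag by (C). ∎

The next lemma is Artin's combing of pure braids.

**Lemma 4.** *A $J$-drag is isotopic to a product of single-handle drags, one for each handle in $J$.*

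*Proof.* Let $\psi$ be a $J$-drag and let $h\in J$. Homotope the motion of the feet of $h$ so that it misses the initial positions of the other feet. This defines a drag $g$ of $h$ that agrees with $\psi$ on $h$ and fixes the other handles in $J$.

Then $g^{-1}\psi$ is a $J$-drag that fixes $h$ and moves its feet along a null-homotopic loop. So it is a $(J\setminus\{h\})$-drag, and we finish by induction. ∎

Here is the key observation.

**Lemma 5 (twisting).** *Take a book on $X$ with page $C$ and monodromy $\varphi$. Let $\gamma\subset\partial_+C$ be an embedded arc whose ends lie away from the vanishing cycles. There are a 1-handle $z$ attached at the ends of $\gamma$, and a two-sided curve $e$ closing up $\gamma$ once over $z$, with the following property.*

*Let $A\subset C\cup z$ be any annulus with boundary on the outer surface and with $e\subset\partial A$. Let $T_A$ be the twist along $A$ in either direction. Then $X$ has a book of the same class with page $C\cup z$ and monodromy $T_A\circ(\varphi\cup\mathrm{id}_z)$. Its two new vanishing cycles are the components of $\partial A$.*

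*Proof.* Write $X=U\cup(C\times I)$, where $U$ is the given Lefschetz cobordism. Stabilize the common boundary along an arc parallel to $\gamma$, and apply Lemma 1 to both pieces with $U''$ a collar. The new book consists of $U\cup(z\times I)$, a core surgery, and the reverse of that surgery. The framed inner surface is unchanged.

The core is parallel to a curve $e$ closing up $\gamma$ over $z$. Twist $e$ around $z$ so that the surgery framing differs by one from its surface framing.

Now place the surgery knot on the middle circle of $A$. It cuts $A$ into annuli $R$ and $R'$, and each of them exhibits the surgery as elementary. Use $R$ for the surgery and $R'$ for its reverse. The monodromy acquires the factor $t_{R'}^{-1}t_R$. The two twists cancel on the torus around the knot, so this factor is a twist along $A$. Exchanging $R$ and $R'$ gives the opposite twist. ∎

**Proposition 6.** *Every class in $[X,S^2]$ is the class of a book with handles $h_1,\dots,h_n$ and monodromy isotopic to $\varphi_1\cdots\varphi_n$, where $\varphi_i$ is a drag of $h_i$.*

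*Proof.* Start with the book of Proposition 2. If $X$ is orientable then so is the page, so Lemma 3 applies in either case. Let $O$ be the set of handles of the page. Choose a disc $\Delta\subset F\times1$ away from the feet and the vanishing cycles, so that $\varphi$ is the identity on $\Delta$. Write
$$\varphi=\alpha_1\cdots\alpha_m\,\zeta ,$$
where each $\alpha_r$ is a slide or an $O$-drag and $\zeta$ is isotopic to the identity. Choose the motions of the $\alpha_r$ to miss $\Delta$. Then every factor, including $\zeta$, is the identity on $\Delta$.

Reserve disjoint discs $\Delta_r\subset\Delta$, one for each slide. We will attach a new handle in each of them, extending all factors by the identity.

Let $\alpha_r$ be a slide along $A(s,w)$, dragging a foot of $h_i$. Push a finger of $s$ through $F\times1$ into $\Delta_r$, avoiding $w$, the feet and the other reserved discs. Cut off the tip of the finger to get an embedded arc $\gamma$ with ends in $\Delta_r$.

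By Lemma 5 we can add a handle $z_r$, close up $\gamma$ over it to a curve $e$, and insert a twist along $A(e,w)$ into the monodromy. We can insert it at any position. Indeed, $\mu T_A\nu=T_{\mu(A)}\,\mu\nu$ and $\mu$ fixes $\Delta_r$, so it suffices to apply the lemma to $\mu(\gamma)$.

Let $T$ be the twist along $A(e,w)$ in the same direction as $\alpha_r$. The loop $e$ is homotopic to $s$ preceded or followed by a loop that runs over $z_r$ and no other handle. Hence one of $T^{-1}\alpha_r$ and $\alpha_rT^{-1}$ is isotopic to a drag of $h_i$ whose motion runs over no handle in $O$. Such a drag is an $O$-drag. Insert $T^{-1}$ on that side of $\alpha_r$.

The new factor and the new vanishing cycles miss the other reserved discs, so we can treat every slide in turn. At the end, the monodromy is isotopic to an $O$-drag times the extension of $\zeta$. Since $\zeta$ is isotopic to the identity on the original page, its extension is a drag of the set of new handles. Apply Lemma 4 to both factors and number the handles accordingly. ∎

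## 6. Step 3: reducing to one handle

**Proposition 7.** *Every class in $[X,S^2]$ is the class of a book whose page has one handle and whose surgeries are all core surgeries.*

*Proof.* Take the book of Proposition 6, with spine $(a_1,\dots,a_n)$. Isotoping $\varphi$ does not affect (1). So assume that $\varphi=\varphi_1\cdots\varphi_n$, with $\varphi_i$ the identity near $a_j$ for $j\ne i$. Put $a_i'=\varphi(a_i)$. For every $i$,
$$(a_1',\dots,a_i',a_{i+1},\dots,a_n)=\varphi_1\cdots\varphi_i\,(a_1,\dots,a_n)\quad\text{is a spine.} \tag{2}$$

**Cutting $X$ into blocks.** Let $V=(F\times D^2)\cup C_\varphi$. Two opposite pages, joined across $F\times D^2$, form a 3-manifold $N=\bar C\cup_F C$, where $\bar C$ is a copy of $C$. Its boundary consists of two fibres $\Sigma_-=\partial_+\bar C$ and $\Sigma_+=\partial_+C$ of $\partial V=\partial Y$. They cut $\partial V$ into two products, which we regard as compression bodies with inner boundary $\Sigma_-$.

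The manifold $N$ cuts $V$ into two copies of $C\times I$. In each, the complement of the thickened discs $a_j\times I$ is a collar of $\Sigma\times I$. So each half is the trace of surgery on $N$ along a doubled spine. The halves are glued by the identity on one page and by $\varphi$ on the other. Thus the two surgery links have components
$$K_j=\bar a_j\cup a_j\qquad\text{and}\qquad K_j'=\bar a_j\cup a_j' .$$

Let $N_i$ be $N$ surgered along the $K_j'$ with $j<i$ and the $K_j$ with $j>i$. Surgeries on disjoint knots commute. By (2), $V$ is therefore a composite of $n$ *blocks*. The $i$-th block is the reversed trace of surgery on $K_i\subset N_i$, followed by the trace of surgery on $K_i'\subset N_i$.

Surgery on one of these knots removes a tube from each of $\bar C$ and $C$. It then joins the walls of the two tubes by a solid torus, which is a product (annulus)$\times I$ because the surgery is integral. Removing a whole spine from a compression body leaves a product, so by (2) both ends of each block are products. Removing all arcs but one leaves a compression body with one handle. Hence
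$$N_i=H^-\cup_S H^+,$$
where $H^\pm$ are one-handle compression bodies with common inner boundary $S$ and outer boundaries $\Sigma_\pm$. Their spines are $\bar a_i$ and $a_i$. The conjugate of $\varphi_i$ by $\varphi_1\cdots\varphi_{i-1}$ restricts to a diffeomorphism $\psi$ of $H^+$ with $\psi(a_i)=a_i'$.

The Lefschetz fibration $Y$ is a composite of elementary cobordisms between products, which we also call blocks. Altogether, $X$ is a cyclic union of blocks.

**Every block has a tunnel.** By a *tunnel* we mean an arc $\tau$ with ends on $\Sigma_+$, carried through the block in the complement of the surgery knots, such that:

- $\tau$ is trivial in the initial product and in the final product;
- each surgery is a core surgery in the complement of $\tau$.

We may isotope $\tau$ between surgeries, with its ends moving on $\Sigma_+$. Holding the ends fixed instead only leaves a braided tail in a thin collar of $\Sigma_+$, which affects neither condition.

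For a block of $Y$, with annulus $R$, let $\tau$ be a small trivial arc straddling $R$, so that its disc of parallelism meets $R$ in one spanning arc. The surgery knot is then a core in the complement of $\tau$. Since $t_R$ fixes $\tau$, the arc is still trivial after surgery.

Now consider a block of $V$. Write $H^+=S\times[0,1]\cup h$, with the feet of $h$ shifted slightly off the ends of $a_i$. Then $a_i$ is isotopic, relative to its ends, to $\ell\cup\gamma$. Here $\ell$ is a pair of vertical arcs ending beside the feet, and $\gamma\subset\Sigma_+$ runs once over $h$. Put
$$\tau=\bar a_i\cup\ell .$$
The complement of $\bar a_i$ in $H^-$ is a product, and adding the complement of $\ell$ in $S\times[0,1]$ leaves it a product. So the complement of $\tau$ in $N_i$ is a compression body with inner boundary $\Sigma_-$ and the single handle $h$.

Isotope $K_i$ to a parallel copy of $\tau\cup\gamma$, twisting around $\tau$ so that the annulus between them gives the surgery framing. This annulus shows that $K_i$ is a core in the complement of $\tau$, since $\gamma$ crosses the cocore of $h$ once. After surgery the annulus caps off to a disc bounded by $\tau\cup\gamma$, so $\tau$ becomes trivial. This works for every framing of $K_i$.

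Applying the diffeomorphism $\mathrm{id}\cup\psi$ of $N_i$ gives the same conclusions for $K_i'$ and the arc $\bar a_i\cup\psi(\ell)$. We check that this arc is isotopic to $\tau$. By Lemma 3 we may take $\psi$ to be a drag. Its restriction to $S\times[0,1]$ is isotopic to the identity, which gives an isotopy from $\psi(\ell)$ to $\ell$ fixing the lower ends. By general position the paths of the upper ends can be made to avoid the feet of $h$. This is then an isotopy of proper arcs in $H^+$, as required. So $\tau$ is a tunnel.

**Stabilizing once.** Write $X=U\cup(P\times I)$, where $U$ is the composite of all the blocks and $P\cong\Sigma\times I$. Trivial arcs in a product are isotopic, so the tunnels join into one arc carried through $U$.

Stabilize the common boundary along the final position of this arc, which is trivial. Apply Lemma 1 to $U$, with $U''=U$, and also to $P\times I$. Both become sequences of core surgeries between one-handle compression bodies.

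This is a book whose inner surface is $\Sigma_-$, framed as a fibre of $Y$. By (D), its class is that of the original book. ∎

## 7. Proof of the Theorem

Take the book of Proposition 7 in the class of the given map. By $(*)$, we can choose all its vanishing cycles nonseparating. If $X$ is oriented, we can also choose the sign of each surgery so that its Lefschetz chart preserves orientation.

Consider the decomposition (1). By Lemma 3, the monodromy is isotopic to a drag acting on the single handle by an element of $O(1)\times O(2)$. Thus $C_\varphi$ is $F\times[0,1]\times S^1$ with one 1-handle attached in each page, varying smoothly around the circle.

Extend the height function over these handles by the standard index-one Morse model, which is invariant under $O(1)\times O(2)$. This gives a function $\rho$ with exactly one critical point on each page, and we normalize its critical value to $1/2$.

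With this $\rho$, the associated map $f\colon X\to S^2$ has one circle of indefinite folds, mapped diffeomorphically to the equator. Its other critical points are the Lefschetz points of $Y$. They have distinct values, all on the side with the higher genus fibre $\partial_+C$. Every fibre is $F$, $\partial_+C$, or $\partial_+C$ with a curve collapsed, so every fibre is connected. Hence $f$ is an SBLF, and it lies in the given homotopy class. ∎

## References

[ADK] D. Auroux, S. Donaldson, L. Katzarkov, *Singular Lefschetz pencils*, Geom. Topol. 9 (2005).

[AK] S. Akbulut, Ç. Karakurt, *Every 4-manifold is BLF*, J. Gökova Geom. Topol. 2 (2008).

[Ba1] R. İ. Baykur, *Existence of broken Lefschetz fibrations*, Int. Math. Res. Not. (2008).

[Ba2] R. İ. Baykur, *Topology of broken Lefschetz fibrations and near-symplectic four-manifolds*, Pacific J. Math. 240 (2009).

[BM] R. İ. Baykur, P. Morgan, *On nonorientable 4-manifolds*, arXiv:2506.20950.

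[Bo] F. Bonahon, *Cobordism of automorphisms of surfaces*, Ann. Sci. École Norm. Sup. 16 (1983).

[BS] R. İ. Baykur, O. Saeki, *Simplifying indefinite fibrations on 4-manifolds*, Trans. Amer. Math. Soc. 376 (2023).

[EF] J. Etnyre, T. Fuller, *Realizing 4-manifolds as achiral Lefschetz fibrations*, Int. Math. Res. Not. (2006).

[GK1] D. Gay, R. Kirby, *Constructing Lefschetz-type fibrations on four-manifolds*, Geom. Topol. 11 (2007).

[GK2] D. Gay, R. Kirby, *Indefinite Morse 2-functions: broken fibrations and generalizations*, Geom. Topol. 19 (2015).

[GK3] D. Gay, R. Kirby, *Trisecting 4-manifolds*, Geom. Topol. 20 (2016).

[GS] R. Gompf, A. Stipsicz, *4-Manifolds and Kirby Calculus*, Amer. Math. Soc., 1999.

[Ha] A. Hatcher, *Homeomorphisms of sufficiently large $P^2$-irreducible 3-manifolds*, Topology 15 (1976).

[Ka] A. Kas, *On the handlebody decomposition associated to a Lefschetz fibration*, Pacific J. Math. 89 (1980).

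[La] F. Laudenbach, *A proof of Reidemeister–Singer's theorem by Cerf's methods*, Ann. Fac. Sci. Toulouse 23 (2014).

[Le] Y. Lekili, *Wrinkled fibrations on near-symplectic manifolds*, with an appendix by R. İ. Baykur, Geom. Topol. 13 (2009).

[Li] W. B. R. Lickorish, *A representation of orientable combinatorial 3-manifolds*, Ann. of Math. 76 (1962).

[Mi] J. Milnor, *Topology from the Differentiable Viewpoint*, Univ. Press of Virginia, 1965.

[Sa1] O. Saeki, *Elimination of definite fold II*, Kyushu J. Math. 73 (2019).

[Sa2] O. Saeki, *Simplifying generic smooth maps to the 2-sphere and to the plane*, arXiv:2407.10145.

[Sc] J. Schultens, *The classification of Heegaard splittings for (compact orientable surface) $\times S^1$*, Proc. London Math. Soc. 67 (1993).

[Wa] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).

[Wi] J. Williams, *The h-principle for broken Lefschetz fibrations*, Geom. Topol. 14 (2010).
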